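\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem*{theoremA*}{Theorem A}
\newtheorem*{theoremB*}{Theorem B}
\newtheorem*{theoremC*}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Supp}{Supp}
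\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\title{Flat modules and Lech's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\m)\to(S,\n)$ be a local map, not assumed flat, and let $M\neq0$ be a finitely generated $S$-module which is flat over $R$. We prove in every characteristic that $e(M)\geq\mu(M)e(R)$ if $M/\m M$ is Cohen--Macaulay, and that $e(R)\leq e(S)$ if $\dim M=\dim S$. In particular, Lech's inequality holds for every subalgebra of a finite flat algebra. The equality case is an analogue of de Smit's conjecture, with multiplicity in place of embedding dimension. When $R$ is a hypersurface, we obtain the Lech--Hironaka inequality on Hilbert functions in all degrees.
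\end{abstract}

\maketitle

\section{introduction}\label{se:intro}

Lech conjectured in \cite{Lech60} that $e(R)\leq e(S)$ for every flat local map $(R,\m)\to(S,\n)$ of Noetherian local rings. The inequality was established when:
\begin{enumerate}
\item $\dim R\leq2$, or $S/\m S$ is a complete intersection \cite{Lech60,Lech64};
\item $R$ is a strict complete intersection \cite{HUB};
\item $R$ has dimension three and contains a field \cite{Ma17};
\item $R$ is standard graded over a perfect field \cite{Ma23};
\item $\dim R=\dim S$ and, up to completion, $S$ is standard graded and $\m S$ is homogeneous \cite{Meng}.
\end{enumerate}
The full conjecture was recently proved by OpenAI \cite{OAI}. Two further questions go back to the second paper of Lech \cite{Lech64}. The first concerns the whole Hilbert function; see \cite{Hironaka,Herzog}. We write $H^{(i)}_R$ for the $i$-th sum transform of the Hilbert function $H_R$.

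\begin{question}[Lech, Hironaka]\label{q:LH}
Let $R\to S$ be flat and local, and let $f=\dim S-\dim R$. Is $H_R^{(f+i)}\leq H_S^{(i)}$ for some $i\geq 0$? Can one take $i=1$, or even $i=0$?
\end{question}

The second question is how much flatness is needed. Lech proved that $\edim R\leq\edim S$ for flat local maps. Brochard's solution \cite{Brochard} of de Smit's conjecture shows that for Artinian rings it is enough that some nonzero $S$-\emph{module} be flat over $R$, and that such a module is free over $S$ if $\edim S\leq\edim R$. See \cite{BIK} for extensions. In this paper we prove the corresponding statements for multiplicities. We write $\mu(M)$ for the minimal number of generators of an $S$-module $M$.

\begin{theoremA*}[See Theorem \ref{thm:A}]
Let $(R,\m)\to(S,\n)$ be a local map of Noetherian local rings, and let $M\neq0$ be a finitely generated $S$-module. Assume:
\begin{enumerate}
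\item $M$ is flat over $R$;
\item $M/\m M$ is Cohen--Macaulay, for example of finite length.
\end{enumerate}
Then $e(M)\geq\mu(M)\,e(R)$.
\end{theoremA*}

For $M=S$ this is Lech's inequality, which reduces to the case of an Artinian fibre. For $R$ a field it is the classical inequality $e(M)\geq\mu(M)$ for Cohen--Macaulay modules. Since $M$ is a quotient of $S^{\mu(M)}$, the factor $\mu(M)$ lets us pass from the module back to the ring.

\begin{theoremB*}[See Theorem \ref{thm:B}]
Let $R\to S$ be a local map of Noetherian local rings, and let $M\neq0$ be a finitely generated $S$-module, flat over $R$, with $\dim M=\dim S$.
\begin{enumerate}
\item We have $e(R)\leq e(S)$.
\item If $e(R)=e(S)$, $S$ is unmixed and $M/\m M$ is Cohen--Macaulay, then $M$ is free over $S$ and $S$ is flat over $R$.
\end{enumerate}
\end{theoremB*}

For example, every commutative $R$-algebra of matrices over $R$ has multiplicity at least $e(R)$ at each maximal ideal. Likewise, multiplicity does not drop along the finite part of the Stein factorization of a flat proper morphism. These maps are in general not flat. We also answer Question \ref{q:LH} in its strongest form over hypersurfaces.

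\begin{theoremC*}[See Theorem \ref{thm:C}]
Let $R$, $S$, $M$ be as in Theorem B; for instance, let $R\to S$ be flat and $M=S$. If $R$ is a hypersurface and $f=\dim S-\dim R$, then $H_R^{(f)}(t)\leq H_S(t)$ for all $t\geq0$.
\end{theoremC*}

We do not settle Question \ref{q:LH} in general. Example \ref{eg:hilbert} shows that Theorem A has no analogue for Hilbert functions, even for two commuting matrices.

Our proofs rest on earlier work as follows. When $R$ has an Ulrich module $U$, Theorem A comes from the classical device of tensoring with $U$; see \cite{HUB,Hanes}. The passage from a flat map to a short complex is due to Iyengar, Ma and Walker \cite{IMW}, who also bounded the Betti numbers of short complexes by their Dutta multiplicity in the presence of lim Ulrich sequences. The deep input in general is the estimate \cite[Theorem 2.1]{OAI}, together with a comparison theorem of Ma \cite{MaLech} in mixed characteristic. We follow the outline of \cite{OAI} in applying that estimate and in reducing modulo $p$, and we regard Proposition \ref{prop:dutta} as implicit in these works. What is new here is the application to modules, where the rank of the zeroth term of the complex is no longer $1$, and its consequences for maps that are not flat.

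Section \ref{se:notation} fixes notations and collects standard facts. Section \ref{se:dutta} bounds the Dutta multiplicity of a short complex. We prove Theorem A in Section \ref{se:main}, and Theorems B and C in Section \ref{se:appl}.

\section{Preliminaries, notations and assumptions}\label{se:notation}

Local rings are Noetherian, and $l(-)$ denotes length. For a finitely generated module $M\neq0$ over a local ring $(S,\n)$, the multiplicity $e(M)=e(\n;M)$ is taken in dimension $\dim M$. We call $S$ \emph{unmixed} if $\dim S/\p=\dim S$ for every associated prime $\p$. We put $H_S(t)=l(\n^t/\n^{t+1})$ and define $H^{(i)}_S$ by
$$\sum_t H_S^{(i)}(t)u^t=(1-u)^{-i}\sum_tH_S(t)u^t.$$
The Koszul complex on a sequence $z$ is $K(z)$. We write $z^a=z_1^a,\dots,z_h^a$, and $(z)^a$ for the ordinary power of the ideal.

\begin{assumption}\label{ass}
$(R,\m)\to(S,\n)$ is a local map, $d=\dim R$, and $M\neq0$ is a finitely generated $S$-module which is flat over $R$.
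\end{assumption}

We use the following standard facts; see \cite{Matsumura} for the first two.
\begin{enumerate}
\item[(F1)] Under Assumption \ref{ass}, $\dim M=d+\dim M/\m M$. A sequence in $\n$ which is regular on $M/\m M$ is regular on $M$, and the quotient is flat over $R$.
\item[(F2)] There is a flat local map $S\to S'$ such that $\n S'$ is maximal and $S'$ is complete with algebraically closed residue field. The module $M\otimes_SS'$ is flat over $\widehat R$ by the local criterion. This base change preserves dimensions, Hilbert functions, $\mu(M)$, and the Cohen--Macaulay property of $M/\m M$.
\item[(F3)] A local map $O\to S$ with $S$ complete factors as $O\to O'\to S$, where $O'$ is complete local, $O\to O'$ is flat with regular closed fibre, and $O'\to S$ is surjective \cite[Theorem 1.1]{AFH}. A flat local map with regular closed fibre preserves multiplicity.
\item[(F4)] If $S$ is complete and $\height\q+\dim S/\q=\dim S$, then $e(S_\q)\leq e(S)$; see \cite[Theorem 2.1]{Ma17}.
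\end{enumerate}

Let $T$ be an $h$-dimensional quotient of a regular local ring, and let $G$ be a bounded complex of finite free $T$-modules with homology of finite length. The \emph{Dutta multiplicity} of $G$ is
$$\chi_\infty(G)=\ch_h(G)\cap[T]_h\in\mathbb Q,$$
where $\ch$ is the localized Chern character and $[T]_h$ is the $h$-dimensional cycle of $T$.

\begin{definition}
The complex $G$ is \emph{short} if it is concentrated in homological degrees $0,\dots,h$ and $H_0(G)\neq0$. It is \emph{minimal} if the entries of its differentials lie in the maximal ideal.
\end{definition}

For the following properties see \cite{Roberts} and \cite[Chapter 18]{Fulton}.
\begin{enumerate}
\item[(D1)] $\chi_\infty(G)=\sum l(T_Q)\,\chi_\infty(G/QG)$, summed over the primes $Q$ with $\dim T/Q=h$.
\item[(D2)] If $T\subseteq T'$ is a finite extension of local domains of degree $\rho$ with the same residue field, then $\chi_\infty(G\otimes T')=\rho\,\chi_\infty(G)$.
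\item[(D3)] Localized Chern characters are multiplicative on tensor products and compatible with localization. For a sequence $z$ of length $j$ we have $\ch_i(K(z))=0$ when $i\neq j$. If $z$ is a system of parameters of $T/P$, then $\ch_j(K(z))\cap[T/P]=e(z;T/P)$.
\item[(D4)] If $T$ is a complete intersection, then $\chi_\infty(G)=\sum(-1)^il(H_i(G))$.
\item[(D5)] Let $T$ be complete of characteristic $p$ with perfect residue field, and let $G$ be short. For $q$ a power of $p$, let $G^{[q]}$ be obtained by raising the entries of the differentials to the $q$-th power. Then $l(H_i(G^{[q]}))/q^h$ tends to $\chi_\infty(G)$ for $i=0$, and to $0$ for $i>0$.
\end{enumerate}

\section{Dutta multiplicities of short complexes}\label{se:dutta}

In this section we bound $\chi_\infty(G)$ from below in terms of the rank of $G_0$. We first state the results that we import.

\begin{theorem}[{\cite[Theorem 2.1]{OAI}}]\label{thm:estimate}
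Let $C$ be a commutative ring and $I=(z_1,\dots,z_h)C$, with $h\geq1$. Let $\lambda$ be an additive function with values in $[0,\infty]$ on the $C$-modules killed by a power of $I$, with $\lambda(0)=0$. Assume:
\begin{enumerate}
\item direct sums and filtered colimits of modules of length zero, killed by a common power of $I$, have length zero;
\item $0<\lambda(C/I)<\infty$, and $\lambda(C/(z^a))=a^h\lambda(C/I)$ for all $a\geq1$;
\item $\lambda(H_i(z^a;C))=0$ for all $a\geq1$ and $i>0$.
\end{enumerate}
Let $G$ be a complex of finite free $C$-modules of ranks $b_0,\dots,b_h$, in degrees $0,\dots,h$, which is locally contractible outside $V(I)$. Then $\lambda(H_i(G))=0$ for $i>0$. If moreover $\sum(-1)^ib_i=0$ and the differentials have entries in $I^s$, with $s\geq1$, then
$$\lambda(H_0(G))\geq\lambda(C/I)\,s^h\Big(b_0-\frac{\kappa_h}{s}\sum_ib_i\Big),$$
where $\kappa_h$ depends only on $h$.
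\end{theorem}

We take for $\lambda$ the normalized length of Faltings; see \cite[Section 2.2]{CLMST}. Let $k$ be an algebraically closed field of characteristic $p$. Let $A$ be $k[[x_1,\dots,x_h]]$ or $W(k)[[x_2,\dots,x_h]]$, with $x_1=p$ in the second case. Put $A_q=A[x_1^{1/q},\dots,x_h^{1/q}]$, and let $A_\infty$ be the union of the $A_q$, completed $p$-adically in the second case. The normalized length is an additive function on the $A_\infty$-modules which are torsion for the maximal ideal of $A$. It satisfies
$$\lambda(N\otimes_{A_q}A_\infty)=l(N)/q^h$$
for $N$ of finite length over $A_q$, and the length of a module is the supremum of the lengths of its finitely generated submodules. A finitely generated submodule of a filtered colimit is a subquotient of all sufficiently late terms. Hence
\begin{equation}\label{eq:colim}
\lambda(\varinjlim N_j)\leq\liminf\lambda(N_j).
\end{equation}
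In particular, condition (1) of Theorem \ref{thm:estimate} holds.

The next two results are needed only in mixed characteristic. The first is used in the same form in \cite[Section 2]{MaSerre}.

\begin{theorem}\label{thm:perfd}
Let $D$ be a complete local domain with residue field $k$, which is a finite extension of $A=W(k)[[x_2,\dots,x_h]]$. Let $C$ be the perfectoidization of $D\otimes_AA_\infty$.
\begin{enumerate}
\item \textup{\cite[Corollary 4.0.4, Proposition 4.0.10]{CLMST}} For every system of parameters $z$ of $D$ and every $i>0$, we have $\lambda(H_i(z;C))=0$.
\item \textup{\cite[Lemma 2.3, Theorem 2.9]{MaLech}} If $G$ is a bounded complex of finite free $D$-modules with homology of finite length, then each $\lambda(H_i(G\otimes C))$ is finite, and $\sum(-1)^i\lambda(H_i(G\otimes C))=\chi_\infty(G)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.13]{Heitmann}}]\label{thm:BS}
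Let $D$ be a domain with absolute integral closure $D^+$. Let $I=(a_1,\dots,a_n)$ be an ideal with $p\in\sqrt{(a_1,a_2)}$, and let $s\geq1$. Then the integral closure of $I^{n+s-1}$ is contained in $I^sD^+$.
\end{theorem}

In characteristic $p$ we verify the hypotheses of Theorem \ref{thm:estimate} directly.

\begin{lemma}\label{lem:perfection}
Let $D$ be a complete local domain of characteristic $p$ and dimension $h\geq1$, with residue field $k$. Let $C=\bigcup_q D^{1/q}$. There is a minimal reduction $y_1,\dots,y_h$ of the maximal ideal of $D$ such that the normalized length for $A=k[[y]]$ has the following properties.
\begin{enumerate}
\item For every short complex $G$ over $D$, we have $\lambda(H_0(G\otimes C))\leq\chi_\infty(G)$ and $\lambda(H_i(G\otimes C))=0$ for $i>0$.
\item The ideal $I=(y)C$ satisfies the hypotheses of Theorem \ref{thm:estimate}, and $\lambda(C/I)\geq e(D)$.
\end{enumerate}
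\end{lemma}

\begin{proof}
Let $E=\Frac D$. The $E$-vector space $\Omega_{E/k}$ has dimension $h$, and it is spanned by the differentials of generators of the maximal ideal. So $h$ general $k$-linear combinations $y$ of these generators form a reduction, and the $dy_i$ form a basis of $\Omega_{E/k}$. Then $E$ is separable over $\Frac A$, of degree $r=e(y;D)=e(D)$.

(1) We have $C=\varinjlim_qD^{1/q}\otimes_{A_q}A_\infty$, and $A_\infty$ is flat over $A_q$. The length of $H_i(G\otimes D^{1/q})$ over $A_q$ is $l(H_i(G^{[q]}))$. Now apply \eqref{eq:colim} and (D5).

(2) By (1), the Koszul complex on $y_1^{a_1},\dots,y_h^{a_h}$ over $C$ has finite normalized length in degree $0$, and length zero in positive degrees. The Euler characteristic of a Koszul complex is additive for products in each entry. Hence $\lambda(C/(y^a))=a^h\lambda(C/I)$.

Choose $\theta_1,\dots,\theta_r\in D$ forming a basis of $E$ over $\Frac A$, and let $g=\det(\tr(\theta_i\theta_j))$, a nonzero element of $A$. By separability, $\Frac C=E\otimes_{\Frac A}\Frac A_\infty$. Since $A_\infty$ is normal, the rule $c\mapsto(\tr(c\theta_j))_j$ defines an $A_\infty$-linear map $C\to A_\infty^r$. Its image contains $gA_\infty^r$. Reducing modulo $(y^a)$, we get
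$$a^h\lambda(C/I)\geq r\,l\big(g\cdot A/(y^a)\big)=r\big(a^h-l(A/(g,y^a))\big)=ra^h-O(a^{h-1}).$$
So $\lambda(C/I)\geq r$.
\end{proof}

\begin{proposition}\label{prop:dutta}
Let $T$ be a complete local ring of dimension $h\geq1$, whose residue field $k$ is algebraically closed of characteristic $p$. For every minimal short complex $G$ over $T$,
$$\chi_\infty(G)\geq\rank(G_0)\,e(T).$$
\end{proposition}

\begin{proof}
By (D1) and the associativity formula, we may assume $T$ is a domain $(D,\fa)$. Put $b_i=\rank G_i$ and $\beta=\kappa_h\sum b_i$. The complex $G$ is split exact on the punctured spectrum, so $\sum(-1)^ib_i=0$.

Suppose $D$ has characteristic $p$, and take $y$ and $C$ as in Lemma \ref{lem:perfection}. There is a constant $c$ with $\fa^{c+j}\subseteq(y)^j$ for all $j$. So the entries of $G^{[q]}$ lie in $(y)^{q-c}$. For large $q$, Lemma \ref{lem:perfection} and Theorem \ref{thm:estimate} give
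$$q^h\chi_\infty(G)=\chi_\infty(G^{[q]})\geq\lambda(H_0(G^{[q]}\otimes C))\geq e(D)(q-c)^h\Big(b_0-\frac{\beta}{q-c}\Big).$$
Divide by $q^h$ and let $q\to\infty$.

Suppose $D$ has mixed characteristic. Choose a minimal reduction $y_1,\dots,y_h$ of $\fa$, an integer $n>h$, and $z_i\in D^+$ with $z_i^n=y_i$. In the local ring $D[z]$, the ideal $I=(z)$ contains some power $p^j$. So it is generated by the $h+1$ elements $p^j,z_1,\dots,z_h$. The entries of $G$ are integral over $(y)$, hence over $I^n$. By Theorem \ref{thm:BS} they lie in $I^{n-h}D'$ for some domain $D'$ which is a finite extension of $D[z]$.

The ring $D'$ is complete local with residue field $k$. If $\rho$ is its degree over $D$, then $e(z;D')=\rho\,e(D)/n^h$. Let $C$ be the algebra attached to $D'$ in Theorem \ref{thm:perfd}. Applying that theorem to $K(z^a)$ and using (D3), we obtain the hypotheses of Theorem \ref{thm:estimate}, with $\lambda(C/IC)=e(z;D')$. Therefore, by (D2) and Theorems \ref{thm:perfd} and \ref{thm:estimate},
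$$\rho\,\chi_\infty(G)=\lambda(H_0(G\otimes C))\geq\rho\,e(D)\frac{(n-h)^h}{n^h}\Big(b_0-\frac{\beta}{n-h}\Big).$$
Cancel $\rho$ and let $n\to\infty$.
\end{proof}

\section{Flat modules and inequalities on multiplicities}\label{se:main}

We keep Assumption \ref{ass}. The proof of Theorem A has three steps.
\begin{enumerate}
\item In positive residue characteristic, and for a fibre of finite length, we realize $e(M)$ as the Dutta multiplicity of a short complex with $\mu(M)$ generators in degree $0$.
\item In characteristic zero, we rewrite the problem in terms of commuting matrices over $R$ and reduce it modulo $p$.
\item We cut a Cohen--Macaulay fibre down to finite length.
\end{enumerate}

\begin{proposition}\label{prop:charp}
If $R/\m$ has characteristic $p>0$ and $M/\m M$ has finite length, then $e(M)\geq\mu(M)e(R)$.
\end{proposition}

\begin{proof}
By (F2) we may assume that $R$ and $S$ are complete and that $S/\n$ is algebraically closed. Tensoring a prime filtration of $R$ with $M$ gives a filtration of $M$ by modules $M/\p M$. Each of them is flat over $R/\p$, has dimension $\dim R/\p$, and needs $\mu(M)$ generators. Moreover
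$$e(M)=\sum_{\dim R/\p=d}l(R_\p)\,e(M/\p M),\qquad e(R)=\sum_{\dim R/\p=d}l(R_\p)\,e(R/\p).$$
So we may assume $R$ is a domain. If $d=0$ the claim reads $l(M)\geq\mu(M)$. Assume $d\geq1$.

Write $R=O/\p$ with $O$ a complete regular local ring, and factor $O\to S$ through $O'$ as in (F3). Then $O'$ is regular. Put $T=O'/\p O'$. This ring surjects onto $S$ and is flat over $R$, and its closed fibre is regular, say of dimension $c$. Hence $\dim T=d+c=:h$ and $e(T)=e(R)$.

Let $F$ be the minimal free resolution of $M$ over $T$. As $M$ and $T$ are flat over $R$, the complex $F/\m F$ is the minimal resolution of $M/\m M$ over $T/\m T$. Thus $F$ has length $c$. Choose $z_1,\dots,z_d$ in $T$ whose images form a minimal reduction of the maximal ideal of $S/\ann M$, and set
$$G=F\otimes_TK(z).$$
The homology of $G$ is the Koszul homology $H(z;M)$. So $G$ is a minimal short complex with $\rank G_0=\mu(M)$. By Proposition \ref{prop:dutta}, it suffices to show $\chi_\infty(G)=e(M)$.

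The support of $M$ in $\Spec T$ has dimension $d$. We can therefore write
$$\ch_c(F)\cap[T]_h=\sum_Pa_P\,[T/P],$$
where $P$ runs through the primes of this support with $\dim T/P=d$. By (D3), $\chi_\infty(G)=\sum_P a_P\,e(z;T/P)$.

Fix such a $P$, with preimage $P'$ in $O'$. It is an associated prime of $M$, and $M$ is torsion-free over $R$, so $P'$ lies over $\p$. Thus $T_P$ is the closed fibre of the flat local map of regular rings $O_\p\to O'_{P'}$. It is a complete intersection, of dimension
$$(\dim O'-d)-(\dim O-d)=c.$$
Since $T$ is catenary, every component of $\Spec T$ through $P$ has dimension $h$. So $[T]_h$ localizes to $[T_P]_c$, and (D3) and (D4) give $a_P=\chi_\infty(F_P)=l(M_P)$. By the associativity formula, $\chi_\infty(G)=e(z;M)=e(M)$.
\end{proof}

\begin{proposition}\label{prop:char0}
If $R/\m$ has characteristic zero and $M/\m M$ has finite length, then $e(M)\geq\mu(M)e(R)$.
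\end{proposition}

\begin{proof}
By (F2), assume that $R$ and $S$ are complete and that $L=S/\n$ is algebraically closed. A coefficient field $k$ of $R$ extends to a coefficient field $L$ of $S$. The ring $R'=R\widehat\otimes_kL$ maps to $S$, is flat over $R$, and has maximal ideal $\m R'$. Since $\Tor_1^{R'}(L,M)=\Tor_1^R(k,M)=0$, the module $M$ is flat over $R'$. So we may replace $R$ by $R'$.

Now $M$ is finite over $R$, hence $M=R^n$ for some $n$. Generators of $\n$ act by commuting matrices $X_1,\dots,X_N\in\Mat_n(R)$ which are nilpotent modulo $\m$, and $\n^tM=(\m,X)^tM$. Thus $e(M)$ and $\mu(M)$ depend only on the pair $(R,X)$. If $d=0$, then $e(M)=n\,l(R)\geq\mu(M)\,l(R)$. Assume that $d\geq1$ and, for a contradiction, that $e(M)<\mu(M)e(R)$.

\emph{Step 1: we make $(R,X)$ algebraic.} Let $y_1,\dots,y_d$ be a minimal reduction of $\m$, say $\m^{a+1}=(y)\m^a$, and put $O=L[[y]]$. Then $R$ is a finite $O$-module of rank $e=e(R)$. Choose generators $r_0=1$ and $r_1,\dots,r_m\in\m$, and a presentation matrix $\Phi$ with $m+1$ rows. Lift the multiplication of $R$ to a symmetric bilinear product on $O^{m+1}$ for which the zeroth basis vector is the identity. Lift the entries of the $X_j$ to $O^{m+1}$. These data satisfy:
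\begin{enumerate}
\item the product of a basis vector and a column of $\Phi$ lies in the image of $\Phi$;
\item the associators of basis vectors lie in the image of $\Phi$;
\item the entries of the commutators $X_iX_j-X_jX_i$ lie in the image of $\Phi$;
\item the minors of $\Phi$ of size $m+2-e$ vanish.
\end{enumerate}
After introducing unknowns for the coefficients in (1)--(3), this is a finite system of polynomial equations. Let $O^h$ be the henselization of $L[y]_{(y)}$. For any $\nu\geq1$, Artin approximation \cite{Artin} gives a solution in $O^h$ congruent to the given one modulo $(y)^\nu$.

This solution defines a finite commutative $O^h$-algebra $R_1$ of rank at least $e$, together with commuting matrices $X^{(1)}_j$ acting on $M_1=R_1^n$. We have $R_1/(y)^\nu\cong R/(y)^\nu$, compatibly with the generators $r_i$ and with the matrices. Hence $R_1$ is local of dimension $d$, say with maximal ideal $\m_1$, and $\mu(M_1)=\mu(M)$. For $\nu\geq a+1$ we get
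$$\m_1^{a+1}\subseteq(y)\m_1^a+(y)^\nu=(y)\m_1^a,$$
so that $e(R_1)=\rank R_1\geq e(R)$.

The associated graded modules $\gr M$ and $\gr M_1$, for the ideals $(\m,X)$ and $(\m_1,X^{(1)})$, are modules over one polynomial ring over $L$, whose variables correspond to the $y_i$, $r_1,\dots,r_m$ and the $X_j$. Both are generated in degree $0$. Suppose the relations of $\gr M$ are generated in degrees at most $t_0$, and take $\nu>t_0$. Then the two modules agree in degrees at most $t_0$, so $\gr M_1$ is a quotient of $\gr M$. Both have dimension $d$, whence $e(M_1)\leq e(M)$. Thus $(R_1,X^{(1)})$ is also a counterexample.

\emph{Step 2: we reduce modulo $p$.} The ring $R_1$ is the henselization of a finitely generated $L$-algebra at an $L$-point, and we can choose this algebra so that the commuting matrices are defined over it. Descending further, we find a finitely generated subring $\Lambda\subseteq L$, a finitely generated $\Lambda$-algebra $B$ with an ideal $\fa$ such that $B/\fa=\Lambda$, and commuting matrices in $\Mat_n(B)$ which are nilpotent modulo $\fa$. They give back $(R_1,X^{(1)})$ after base change to $L$ and henselization.

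View $B^n$ as a module over $B[x_1,\dots,x_N]$ through these matrices, and put $\fb=(\fa,x)$. By generic freeness, after inverting a nonzero element of $\Lambda$ we may assume that $B/\fa^t$ and $B^n/\fb^tB^n$ are flat over $\Lambda$ for all $t$. Let $\kappa$ be the residue field of a maximal ideal of $\Lambda$; it is a finite field. Put
$$R_2=(B\otimes_\Lambda\kappa)_\fa,\qquad S_2=R_2[x]_\fb,\qquad M_2=R_2^n.$$
The matrices are nilpotent modulo $\fa$, so $M_2$ is an $S_2$-module. By flatness, $R_2$ and $M_2$ have the same Hilbert--Samuel functions as $R_1$ and $M_1$. Hence $e(M_2)<\mu(M_2)e(R_2)$, contradicting Proposition \ref{prop:charp}.
\end{proof}

\begin{theorem}\label{thm:A}
Under Assumption \ref{ass}, if $M/\m M$ is Cohen--Macaulay, then $e(M)\geq\mu(M)e(R)$.
\end{theorem}

\begin{proof}
By (F2) we may assume $S/\n$ is infinite. Let $f=\dim M/\m M$. Choose a general minimal reduction $z_1,\dots,z_{d+f}$ of the maximal ideal of $S/\ann M$, so that $z_1,\dots,z_f$ is a system of parameters on $M/\m M$. By (F1) these $f$ elements are regular on $M$. The module $\overline M=M/(z_1,\dots,z_f)M$ is flat over $R$, its fibre has finite length, and $\mu(\overline M)=\mu(M)$. Propositions \ref{prop:charp} and \ref{prop:char0} now give
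$$e(M)=e(z_{f+1},\dots,z_{d+f};\overline M)\geq e(\overline M)\geq\mu(M)e(R).\qedhere$$
\end{proof}

\section{Freeness, subalgebras and Hilbert functions}\label{se:appl}

\begin{theorem}\label{thm:B}
Under Assumption \ref{ass}, suppose $\dim M=\dim S$.
\begin{enumerate}
\item We have $e(R)\leq e(S)$.
\item If $e(R)=e(S)$, $S$ is unmixed and $M/\m M$ is Cohen--Macaulay, then $M$ is free over $S$ and $S$ is flat over $R$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We may assume $S$ is complete. Let $f=\dim M/\m M$, so that $\dim S=d+f$. Choose $\q\in\Supp M/\m M$ with $\dim S/\q=f$. The map $R\to S_\q$ is local, and $M_\q$ is flat over $R$ with a nonzero fibre of finite length. By (F1), $\dim M_\q=d$. Hence $\height\q\geq d$, and equality holds because $\height\q+f\leq\dim S$. As $M_\q$ is a quotient of $S_\q^{\mu(M_\q)}$ of the same dimension, (F4) and Theorem \ref{thm:A} give
$$e(S)\geq e(S_\q)\geq e(M_\q)/\mu(M_\q)\geq e(R).$$

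(2) Let $N$ be the kernel of a surjection $S^{\mu(M)}\to M$. By Theorem \ref{thm:A}, the multiplicity of $N$ in dimension $\dim S$ is
$$\mu(M)e(S)-e(M)\leq\mu(M)\big(e(S)-e(R)\big)=0.$$
So $\dim N<\dim S$. Every associated prime of $N$ is associated to $S$, and $S$ is unmixed, so $N=0$. Then $S$ is a direct summand of $M$, and is flat over $R$.
\end{proof}

\begin{corollary}\label{cor:matrices}
Let $R$ be local, and let $S$ be a commutative $R$-subalgebra of $\Mat_n(R)$, for example a subalgebra of a finite flat $R$-algebra. Then $e(R)\leq e(S_\q)$ for every maximal ideal $\q$ of $S$. If equality holds and $S_\q$ is unmixed, then $S_\q$ is flat over $R$.
\end{corollary}

\begin{proof}
The $S$-module $R^n$ is finite and faithful. Its localization at $\q$ is therefore a faithful $S_\q$-module. It is flat over $R$, with a fibre of finite length. Apply Theorem \ref{thm:B}.
\end{proof}

\begin{corollary}\label{cor:factor}
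Let $X\to Z\to Y$ be morphisms of finite type of Noetherian schemes, such that $X\to Y$ is flat and $Z\to Y$ is quasi-finite. If $z\in Z$ lies in the image of $X$ and maps to $y\in Y$, then $e(\mathcal O_{Y,y})\leq e(\mathcal O_{Z,z})$.
\end{corollary}

\begin{proof}
Put $R=\mathcal O_{Y,y}$, and let $S$ be obtained from $\mathcal O_{Z,z}$ as in (F2). Then $S/\m S$ is Artinian, so $\dim S\leq\dim R$. An affine piece of $X\times_Z\Spec S$ gives a finitely generated $S$-algebra $B$, flat over $R$, with $B/\m B\neq0$. The ring $B/\m B$ is of finite type over $S/\m S$, so it is Cohen--Macaulay at some maximal ideal. Localize $B$ there, divide by lifts of a system of parameters of the fibre, and complete. By (F1) the resulting ring $M$ is flat over $R$, and $M/\m M$ has finite length over $S$. Since $S$ is complete, $M$ is finite over $S$. Finally $\dim M=\dim R\geq\dim S$, so Theorem \ref{thm:B} applies.
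\end{proof}

For Hilbert functions we use the following consequence of Macaulay's theorem.

\begin{lemma}\label{lem:macaulay}
Let $\Gamma$ be a standard graded algebra over a field $k$, of dimension $n\geq1$ and multiplicity at least $e\geq1$. Then the Hilbert series of $\Gamma$ is at least $(1-u^e)/(1-u)^{n+1}$, coefficient by coefficient.
\end{lemma}

\begin{proof}
By Macaulay's theorem \cite[Section 4.2]{BH}, we may assume $\Gamma=k[x_1,\dots,x_m]/J$, where $J$ is a lex-segment ideal for $x_1>\dots>x_m$. The case $J=0$ is clear. Otherwise $\sqrt J=(x_1,\dots,x_c)$ with $1\leq c=m-n<m$. If $x_c^j\in J$, then $x_ix_m^{j-1}\in J$ for all $i<c$. Since $x_m\notin\sqrt J$, the $\sqrt J$-primary component of $J$ is $(x_1,\dots,x_{c-1},x_c^{e'})$, where $e'\geq e$ is the multiplicity of $\Gamma$. Thus $\Gamma$ surjects onto $k[x_c,\dots,x_m]/(x_c^e)$.
\end{proof}

We call $R$ a \emph{hypersurface} if $\widehat R$ is the quotient of a regular local ring by a nonzero principal ideal.

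\begin{theorem}\label{thm:C}
Under Assumption \ref{ass}, suppose that $\dim M=\dim S$ and that $R$ is a hypersurface. Put $f=\dim S-\dim R$. Then $H_R^{(f)}(t)\leq H_S(t)$ for all $t\geq0$.
\end{theorem}

\begin{proof}
Let $e=e(R)$. The generating series of $H_R^{(f)}$ is $(1-u^e)/(1-u)^{\dim S+1}$. If $\dim S\geq1$, then $\gr_\n S$ has multiplicity at least $e$ by Theorem \ref{thm:B}, and Lemma \ref{lem:macaulay} applies. If $\dim S=0$, the series is $1+u+\dots+u^{e-1}$. Since $M$ is faithfully flat over $R$, we have $\m^{e-1}M\neq0$. So $\n^{e-1}\neq0$, and $H_S(t)\geq1$ for $t<e$.
\end{proof}

The hypotheses of Theorems A and B cannot be dropped.

\begin{example}
Let $k$ be a field.
\begin{enumerate}
\item Take $R=k$, $S=k[[x,y]]$ and $M=\n$. The fibre is not Cohen--Macaulay. Here $e(M)=1<2=\mu(M)e(R)$, and $M$ is not free although $e(R)=e(S)$.
\item Take $R=k[y]/(y^2)$, $S=k[[x,y]]/(y^2,xy)$ and $M=S/(x)$. Then $\dim M<\dim S$, and $e(S)=1<e(R)$.
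\item Take $R=k[[y]]$, $S=k[[x,y]]/(x^2,xy)$ and $M=S/(x)$. Then $e(R)=e(S)$, but $S$ is not unmixed and $M$ is not free.
\end{enumerate}
\end{example}

Theorem A and Question \ref{q:LH} suggest the inequality $l(M/\n^tM)\geq\mu(M)\,l(R/\m^t)$. Our last example shows that it fails by an unbounded factor.

\begin{example}\label{eg:hilbert}
Let $r\geq2$ and $R=k[w_1,\dots,w_r]/(w_1,\dots,w_r)^2$, and let $S$ be the localization of $R[x,y]$ at $(\m,x,y)$. There is a finite $S$-module $M$, free over $R$, with
$$l(M/\n^2M)=3r+5,\qquad\mu(M)\,l(R/\m^2)=(r+2)(r+1).$$
\end{example}

\begin{proof}
Let $Q=k[x,y]$, $\fa=(x,y)$ and $s=r^2-1$. Put
$$M=\bigoplus_{j=1}^r(Q/\fa^s)u_j\ \oplus\ \fa/\fa^{s+1}.$$
The space $\fa^s/\fa^{s+1}$ has dimension $r^2$; choose a basis $v_{ij}$, $1\leq i,j\leq r$. Define $Q$-linear endomorphisms of $M$ by
$$w_i(u_j)=v_{ij},\qquad w_i(a)=au_i\quad\text{for }a\in\fa/\fa^{s+1}.$$
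Then $w_lw_i(u_j)=v_{ij}u_l=0$ and $w_lw_i(a)=av_{li}=0$. So $M$ is an $S$-module, and
$$\m M=(\fa/\fa^s)^r\oplus\fa^s/\fa^{s+1},\qquad M/\m M=k^r\oplus\fa/\fa^s.$$
Thus $l(M)=(r+1)\,l(M/\m M)$, which means that $M$ is free over $R$. Since $s\geq2$, we have $\m M\subseteq\fa M$, and so $\n^tM=\fa^tM$ for all $t$. This gives $\mu(M)=r+2$ and $l(M/\n^2M)=3r+5$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Artin} M. Artin, Algebraic approximation of structures over complete local rings, \emph{Publ. Math. IH\'ES} 36 (1969), 23--58.

\bibitem{AFH} L. Avramov, H.-B. Foxby and B. Herzog, Structure of local homomorphisms, \emph{J. Algebra} 164 (1994), 124--145.

\bibitem{Brochard} S. Brochard, Proof of de Smit's conjecture: a freeness criterion, \emph{Compos. Math.} 153 (2017), 2310--2317.

\bibitem{BIK} S. Brochard, S. Iyengar and C. Khare, A freeness criterion without patching for modules over local rings, arXiv:2010.08026.

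\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, Cambridge University Press, 1993.

\bibitem{CLMST} H. Cai, S. Lee, L. Ma, K. Schwede and K. Tucker, Perfectoid signature, perfectoid Hilbert--Kunz multiplicity, and an application to local fundamental groups, arXiv:2209.04046.

\bibitem{Fulton} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem{Hanes} D. Hanes, \emph{Special conditions on maximal Cohen--Macaulay modules, and applications to the theory of multiplicities}, thesis, University of Michigan, 1999.

\bibitem{Heitmann} R. Heitmann, The plus closure in mixed characteristic, \emph{J. Algebra} 193 (1997), 688--708.

\bibitem{Herzog} B. Herzog, \emph{Kodaira--Spencer maps in local algebra}, Lecture Notes in Math. 1597, Springer, 1994.

\bibitem{HUB} J. Herzog, B. Ulrich and J. Backelin, Linear maximal Cohen--Macaulay modules over strict complete intersections, \emph{J. Pure Appl. Algebra} 71 (1991), 187--202.

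\bibitem{Hironaka} H. Hironaka, Certain numerical characters of singularities, \emph{J. Math. Kyoto Univ.} 10 (1970), 151--187.

\bibitem{IMW} S. Iyengar, L. Ma and M. Walker, Multiplicities and Betti numbers in local algebra via lim Ulrich points, \emph{Algebra Number Theory} 16 (2022); arXiv:2104.10140.

\bibitem{Lech60} C. Lech, Note on multiplicities of ideals, \emph{Ark. Mat.} 4 (1960), 63--86.

\bibitem{Lech64} C. Lech, Inequalities related to certain couples of local rings, \emph{Acta Math.} 112 (1964), 69--89.

\bibitem{Ma17} L. Ma, Lech's conjecture in dimension three, \emph{Adv. Math.} 322 (2017), 940--970.

\bibitem{Ma23} L. Ma, Lim Ulrich sequences and Lech's conjecture, \emph{Invent. Math.} 231 (2023), 407--429.

\bibitem{MaLech} L. Ma, preprint on Lech's conjecture and Dutta multiplicities, 2026. The results used here are quoted from the proof of Theorem 2.2 in \cite{MaSerre}.

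\bibitem{MaSerre} L. Ma, A short proof of Serre positivity, arXiv:2611.31796.

\bibitem{Matsumura} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1989.

\bibitem{Meng} C. Meng, Strongly Lech-independent ideals and Lech's conjecture, arXiv:2112.09849.

\bibitem{OAI} OpenAI, Lech's multiplicity conjecture, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{Roberts} P. Roberts, \emph{Multiplicities and Chern classes in local algebra}, Cambridge University Press, 1998.

\end{thebibliography}

\end{document}
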